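# A Short Proof of the Optimal Encoding Theorem for Chemical Reaction Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luchsinger, Doty, and Soloveichik determined how many reactions a chemical reaction network needs in order to produce exactly $x$ molecules and signal that it has finished. Up to constant factors, the answer is a space-aware Kolmogorov complexity of $x$. We give a short, self-contained proof of their theorem. Its main component is a doubly exponential counter whose correctness is an invariant with three cases. One copy of this counter serves directly as a register with an exact zero test, and a jump table replaces the permutation code of the original proof. The matching lower bound is proved in full.

## 1 Introduction

A molecular program often has to prepare an exact amount of some species before a later stage can begin. Discrete chemical reaction networks (CRNs) give this task a natural cost: the number of reactions needed to turn one leader molecule into $x$ output molecules and a completion signal, whatever the order in which reactions occur.

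Two lines of earlier work bear on this cost. The first builds small systems that count very high. Lipton [6] reached doubly exponential counts by repeated squaring. Cardoza, Lipton, and Meyer [2] and Mayr and Meyer [8] did so reversibly, and Yap [13] reduced the number of variables. Blondin, Esparza, and Jaax [1] brought these systems to population protocols. The second line limits how long a system can take to produce a given species. It began with Rackoff [11], whose bound was made tight by Künnemann, Mazowiecki, Schütze, Sinclair-Banks, and Węgrzycki [4].

Luchsinger, Doty, and Soloveichik [7] combined the two lines to characterize the cost for every $x$ (Theorem 9 below). We keep their plan: load a program, simulate it on bounded registers, and prove optimality through coverability. We simplify its execution in three places.

- **Counting.** A layer in [7] has four interacting modules, each with nine reversible reactions, and its correctness argument tracks nested loops and interference between modules. A layer in [8] has 14 species and ten reversible rules, with up to five molecules on a side (see [1]). Our layer has five reversible reactions and four abbreviations, so nine species and nine reversible reactions in all, with at most three molecules on a side. We verify it by checking that single steps preserve a three-row table.
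- **Registers.** Our counter is already a register. There is no complementary supply of molecules to create and then test.
- **Encoding.** A four-register program with two chains of jumps loads the information. It replaces the permutation, its conversion to a bit string, and the Turing machine that decodes its Lehmer code.

Several ingredients are borrowed. Two accumulators per layer already suffice in Yap's system [13], and as we recall it, its layers pass through the same three phases as ours. We claim no priority for that pattern. Our contribution there is the interface in Definition 2 and the short induction it permits. The observation that a deterministic machine can safely be allowed to run backward is due to Post [10] and is also used in [8]. Storing information in jump targets goes back to Chaitin [3]. Lemma 7 is the argument of [4, 11], specialized to our setting. We prove everything we use, including the textbook simulations of Minsky [9] and Savitch [12].

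## 2 Preliminaries

Logarithms are in base 2, and $\log t$ is read as $1$ when $t<2$.

### 2.1 Chemical Reaction Networks

A *configuration* is a finite multiset of species, written as a sum. A *reaction* $\mathbf r\to\mathbf p$ applies to any configuration containing $\mathbf r$ and replaces $\mathbf r$ by $\mathbf p$. A *reversible* reaction $\mathbf r\rightleftarrows\mathbf p$ is the pair $\mathbf r\to\mathbf p$ and $\mathbf p\to\mathbf r$. A *CRN* is a finite nonempty set of reactions, and its *size* is their number. As in [7], each side of a reaction has at most three molecules. We suspend this limit while building networks and restore it with Lemma 1.

A CRN has a leader species $L$, an output species $Y$, and a halting species $H$. "Reachable" means reachable from a single $L$ unless we say otherwise. The CRN *haltingly computes* $x$ if:

- **(H1)** every reachable configuration can reach one that contains $H$;
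- **(H2)** every reachable configuration containing $H$ has exactly $x$ copies of $Y$, and all its successors contain $H$.

This is the notion of [7], stable computation with a halting species, with the understanding that $H$ is actually produced. Our lower bound needs only (H2) and one run that produces $H$. Let $\mathrm K_{\mathrm{crn}}(x)$ be the least size of a CRN that haltingly computes $x$.

The next lemma lets one molecule abbreviate many. It is a Tietze transformation for reactions.

**Lemma 1 (Naming).** *Suppose a network haltingly computes $x$, and let $\mathbf w$ be a multiset of its species containing neither $Y$ nor $H$. Add a fresh species $Z$ and the reaction $Z\rightleftarrows\mathbf w$. On any chosen sides of the old reactions that contain $\mathbf w$, replace $\mathbf w$ by $Z$. The resulting network haltingly computes $x$.*

*Proof.* Let $\bar{\mathbf c}$ be $\mathbf c$ with each $Z$ expanded to $\mathbf w$. Expansion preserves the counts of $Y$ and $H$. A step of the new network expands to an old step or to no change. So if $\mathbf c$ is reachable, then $\bar{\mathbf c}$ is reachable in the old network, and (H2) carries over. Moreover, $\mathbf c$ can reach $\bar{\mathbf c}$. From there, any old step can be imitated by packing $\mathbf w$ into $Z$ if needed, firing the modified reaction, and unpacking. Hence (H1) carries over. ∎

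### 2.2 Kolmogorov Complexity

Fix a universal Turing machine $\mathcal U$ with binary programs. Its output is written in binary and counts toward its space. As in [7], $\mathcal U$ is space-efficient: a fixed machine that uses space $s$ on input $w$ is simulated by a program of length $O(|w|+1)$ in space $O(|w|+s)$. The complexity measure of [7] is

$$\widetilde{\mathrm K}\mathrm s(x)=\min\left\{\frac{|p|}{\log|p|}+\log\mathtt{space}(\mathcal U(p))\ :\ \mathcal U(p)=x\right\}.$$

### 2.3 Overview

Section 3 simulates registers of $2^n$ bits with $O(n)$ reactions, which accounts for the second term of $\widetilde{\mathrm K}\mathrm s$. Section 4 stores $b$ bits in $O(b/\log b)$ instructions, which accounts for the first. Section 5 combines the two and then proves the converse.

## 3 Simulating Bounded Register Machines

### 3.1 Register machines

A *register machine* has finitely many states and finitely many registers holding natural numbers, initially zero. Each state carries one instruction:

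- $\mathit{inc}(r,q')$ increments $r$ and goes to $q'$;
- $\mathit{dec}(r,q',q'')$ decrements $r$ and goes to $q'$ if $r>0$, and otherwise goes to $q''$;
- $\mathit{out}(q')$ adds one to the output, initially zero, and goes to $q'$;
- $\mathit{halt}$ stops the machine.

Moving or copying a register, and multiplying or dividing it by a fixed constant, take $O(1)$ instructions and a scratch register.

### 3.2 A doubly exponential counter

**Definition 2.** An *$N$-counter* consists of a set of reversible reactions, four multisets $\mathbf e,\mathbf f,\alpha,\beta$, and a set of *valid* configurations, each with a *value* in $\{0,\dots,N\}$. Replacing $\alpha$ by $\beta$ is called a *tick*, and replacing $\beta$ by $\alpha$ is an *untick*. These two moves are not reactions of the counter; they are performed by whatever uses it. We require:

- **(C1)** Reactions, ticks, and unticks take valid configurations to valid configurations. They change the value by $0$, $+1$, and $-1$, respectively.
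- **(C2)** The configurations $\mathbf e$ ("empty") and $\mathbf f$ ("full") are valid, with values $0$ and $N$. The only valid configuration containing $\mathbf e$ is $\mathbf e$, and the only one containing $\mathbf f$ is $\mathbf f$.
- **(C3)** Some sequence of reactions and ticks leads from $\mathbf e$ to $\mathbf f$.

We fix such a sequence and call it the *lap*. By (C1) it has exactly $N$ ticks.

A $1$-counter needs no reactions. Take two species $E$ and $F$, let the valid configurations be $E$ and $F$ with values $0$ and $1$, and put $\mathbf e=\alpha=E$ and $\mathbf f=\beta=F$.

*Sketch of the next layer.* We use the same counter in three modes. In the first, one lap creates $N$ tokens $A$. In the second, the user ticks the counter, and each restart from full to empty turns an $A$ into a $B$. In the third, one lap removes $N$ tokens $B$, which certifies that all $N$ restarts took place.

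**Lemma 3 (Squaring).** *An $N$-counter extends to an $N(N+1)$-counter by adding five species $M_1,M_2,M_3,A,B$ and the reactions*

$$\begin{aligned}
M_1+\alpha&\rightleftarrows M_1+\beta+A &&(1)\\
M_1+\mathbf f&\rightleftarrows M_2+\mathbf e &&(2)\\
M_2+\mathbf f+A&\rightleftarrows M_2+\mathbf e+B &&(3)\\
M_2+\mathbf f&\rightleftarrows M_3+\mathbf e &&(4)\\
M_3+\alpha+B&\rightleftarrows M_3+\beta. &&(5)
\end{aligned}$$

*Its four multisets are*

$$\mathbf e'=M_1+\mathbf e,\qquad \mathbf f'=M_3+\mathbf f,\qquad \alpha'=M_2+\alpha,\qquad \beta'=M_2+\beta.$$

*Proof.* The new valid configurations are the sums $\mathbf c+M_i+aA+bB$, where $\mathbf c$ is an old valid configuration of value $v$ and the constraint for mode $M_i$ holds.

| Mode | Constraint | New value |
|---|---|---|
| $M_1$ | $a+b=v$ | $Nb$ |
| $M_2$ | $a+b=N$ | $Nb+v$ |
| $M_3$ | $a+b=N-v$ | $N(N+1-a)$ |

In every row $a,b\le N$, so the new value lies in $\{0,\dots,N(N+1)\}$.

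**(C1).** Old reactions change none of $v,a,b$. Reaction (1) raises $v$ and $a$ by one, and reaction (5) raises $v$ and lowers $b$ by one. Their reverses do the opposite. In each case the constraint and the new value are preserved.

By the old (C2), reactions (2)–(4) exchange $\mathbf c=\mathbf f$, where $v=N$, with $\mathbf c=\mathbf e$, where $v=0$. On both sides of each of them, the constraint therefore reads $a+b=N$. Taking $a$ and $b$ to be the counts on the left, the values on the two sides agree:

$$(2)\ \ Nb=Nb+0,\qquad (3)\ \ Nb+N=N(b+1)+0,\qquad (4)\ \ Nb+N=N(N+1-a).$$

Finally, a new tick or untick is an old one performed in mode $M_2$. It preserves the constraint and changes $Nb+v$ by $+1$ or $-1$.

**(C2).** By the table, $\mathbf e'$ and $\mathbf f'$ are valid with values $0$ and $N(N+1)$. A valid configuration containing $\mathbf e'$ has mode $M_1$ and $\mathbf c=\mathbf e$, so $a+b=0$ and it equals $\mathbf e'$. One containing $\mathbf f'$ has mode $M_3$ and $\mathbf c=\mathbf f$, so again $a+b=0$ and it equals $\mathbf f'$.

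**(C3).** From $\mathbf e'$, run the old lap, performing its ticks by (1). This creates $N$ copies of $A$. Fire (2). Run the old lap $N+1$ times using new ticks, firing (3) between consecutive laps. This turns every $A$ into a $B$. Fire (4), and run the old lap once more, performing its ticks by (5). This removes every $B$ and ends in $\mathbf f'$. ∎

Applying the lemma $k$ times to the $1$-counter gives the *$k$-layer counter*. It has $5k$ reversible reactions, and its capacities for $k=0,1,2,\dots$ are $1,2,6,42,1806,\dots$. With $n+1$ layers the capacity is at least $2^{2^n}$.

### 3.3 Counters as registers

**Lemma 4 (Simulation).** *Fix $m$. Suppose a machine with $m$ registers and $I$ instructions halts with output $x$, and no register ever exceeds $2^{2^n}$. Then a CRN of size $O(I+n)$ haltingly computes $x$.*

*Proof.* Give each register $r$ its own copy of the $(n+1)$-layer counter, with multisets $\mathbf e^r,\alpha^r,\beta^r$. Make each state a species. Add the start reaction $L\to q_0+\sum_r\mathbf e^r$, where $q_0$ is the initial state, and the following reactions for each state $q$.

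| Instruction at $q$ | Reactions |
|---|---|
| $\mathit{inc}(r,q')$ | $q+\alpha^r\rightleftarrows q'+\beta^r$ |
| $\mathit{dec}(r,q',q'')$ | $q+\beta^r\rightleftarrows q'+\alpha^r$ and $q+\mathbf e^r\rightleftarrows q''+\mathbf e^r$ |
| $\mathit{out}(q')$ | $q\rightleftarrows q'+Y$ |
| $\mathit{halt}$ | $q\to H$ |

**Proof of (H2).** A *snapshot* of the machine lists its state, register values, and output so far. Call a snapshot *good* if the machine, continued from it, halts with total output $x$. The machine is deterministic, so a snapshot is good exactly when its successor is.

A configuration *represents* a snapshot if it consists of the state molecule, one $Y$ per unit of output, and a valid configuration of the right value for each counter. The start reaction produces a configuration $\mathbf c_0$ representing the initial snapshot, which is good.

Counter reactions do not change the snapshot represented. By (C1), $\beta^r$ is present only when $r$ has positive value, and by (C2), $\mathbf e^r$ is present only when $r$ has value zero. So each reversible reaction in the table moves to the successor snapshot when fired forward, and to a predecessor when fired backward.

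Hence every configuration from $\mathbf c_0$ until $H$ appears represents a good snapshot. When $q\to H$ fires, there are therefore exactly $x$ copies of $Y$. Afterwards no state molecule remains, so only counter reactions can fire, and they involve neither $Y$ nor $H$.

**Proof of (H1).** Apart from $L$, every reachable configuration without $H$ arises from $\mathbf c_0$ by reversible reactions, so it can return to $\mathbf c_0$. It thus suffices to produce $H$ from $\mathbf c_0$.

Follow the machine's run, keeping each counter on its lap. The points of the lap with a given value $v$ form a stretch along which the counter can move freely in both directions. This stretch is followed by a tick if $v$ is below capacity, is preceded by a tick if $v>0$, and contains $\mathbf e$ if $v=0$. So the counter can always move to a point where the next instruction's reaction applies and leaves it on the lap. Eventually $q\to H$ fires.

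**Size.** So far there are $O(I+n)$ reactions. Working from the top layer down, use Lemma 1 to name the four multisets of each layer of each counter, wherever they are written. Each is one molecule plus a multiset of the layer below, so its defining reaction ends up in the form $Z\rightleftarrows M_i+Z'$. This adds $O(n+1)$ reactions. Now every side has at most three molecules, except for the $m+1$ products of the start reaction. Naming $O(m)$ pairs shortens that side as well. ∎

Naming one more pair on each side that has three molecules shows that two reactants and two products per reaction are enough.

## 4 Optimal Encoding

An instruction that jumps to one of $k$ places holds $\log k$ bits. We store one base-$k$ digit in each of $k$ jumps and assemble the number by Horner's rule.

**Lemma 5 (Jump table).** *Let $b\ge1$ and $0\le z<2^b$. A program with four registers and $O(b/\log b)$ instructions leaves $z$ in a register, and no register ever exceeds $2^b$.*

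*Proof.* Let $k=\lceil 2b/\log b\rceil$. Then $k\ge\max(2,\sqrt b)$, so $k^k\ge2^b$. Write $z$ in base $k$ as $d_0d_1\cdots d_{k-1}$, most significant digit first. The program has registers $r,u,i,j$. It starts at $\mathsf{find}_0$ and exits at $\mathsf{find}_k$.

$$\begin{array}{lll}
\mathsf{find}_h: & \mathit{dec}(j,\ \mathsf{find}_{h+1},\ \mathsf{add}_{d_h}) & (0\le h<k)\\
\mathsf{add}_h: & \mathit{inc}(u,\ \mathsf{add}_{h-1}) & (1\le h\le k)\\
\mathsf{add}_0: & \mathit{dec}(r,\ \mathsf{add}_k,\ \mathsf{next}) &\\
\mathsf{next}: & \text{move } u \text{ into } r;\ \text{increment } i;\ \text{copy } i \text{ into } j;\ \text{go to } \mathsf{find}_0 &
\end{array}$$

The last line takes $O(1)$ instructions, with $u$ as scratch for the copy. The total is $2k+O(1)$.

Suppose the program is at $\mathsf{find}_0$ with $u=0$ and $i=j=h<k$. The first chain empties $j$ and jumps to $\mathsf{add}_{d_h}$. The second chain adds $d_h$ to $u$, and then adds $k$ for each unit of $r$. So the program returns to $\mathsf{find}_0$ with $r$ replaced by $kr+d_h$, with $u=0$, and with $i=j=h+1$.

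After $k$ rounds we have $r=z$ and $j=k$, and the first chain runs to its exit. No register exceeds $\max(z,k)\le2^b$. ∎

## 5 Algorithmic Compression

### 5.1 The Construction

**Theorem 6.** *For all $x\in\mathbb N$, $\mathrm K_{\mathrm{crn}}(x)=O(\widetilde{\mathrm K}\mathrm s(x))$.*

*Proof.* Let $p$ attain the minimum defining $\widetilde{\mathrm K}\mathrm s(x)$, and let $s=\mathtt{space}(\mathcal U(p))$. Use Lemma 5 to load the integer with binary expansion $1p$.

Follow this with a fixed register program that simulates $\mathcal U$ in the usual way [9]. Each tape is held in two registers, as the base-$g$ numerals to the left and right of the head. Here $g$ is the alphabet size and the blank is the digit $0$. Reading, writing, and moving the head then reduce to multiplication and division by $g$ and addition of constants. The program transfers the bits of $p$ to the input tape by repeated halving, and runs $\mathcal U$. It then collects the output bits into a register and counts that register down, executing $\mathit{out}$ once per unit.

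The whole machine has $O(1)$ registers and $O(|p|/\log|p|+1)$ instructions. Its registers hold numbers of $O(|p|+s)$ bits. Lemma 4 applies with $n=\log(|p|+s)+O(1)$ and gives a CRN of size

$$O\!\left(\frac{|p|}{\log|p|}+\log(|p|+s)\right)=O\!\left(\frac{|p|}{\log|p|}+\log s\right).\qquad∎$$

### 5.2 Optimality

For the converse, we recover $x$ from a network by searching for a run that produces $H$. The next lemma bounds the search. Its proof is the thin-configuration argument of [4].

**Lemma 7 (Short runs).** *Let $\ell_d=3^{3^d}$, and consider a CRN with $d$ species besides $H$. If some configuration can reach one containing $H$, then it can do so in at most $\ell_d$ steps.*

*Proof.* We use induction on $d$. Take a shortest such run. Its length is the number of configurations before the last one, and these are distinct and contain no $H$. If $d=0$, there is at most one of them.

Let $d\ge1$. Sort the $d$ counts of such a configuration $\mathbf c$ as $c_0\le\dots\le c_{d-1}$. Call $\mathbf c$ *thin* if $c_j<3\ell_j$ for every $j$. Since $3(j+1)\le\ell_j$, the number of thin configurations is at most

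$$d!\prod_{j<d}3\ell_j\ \le\ \prod_{j<d}\ell_j^2\ =\ 3^{3^d-1}\ =\ \ell_d/3.$$

Suppose instead that $c_j\ge3\ell_j$ for some $j$. Erase the species with counts $c_j,\dots,c_{d-1}$ from $\mathbf c$ and from all reactions. The rest of the run is still a run of this smaller network, which has $j$ species besides $H$. By induction, at most $\ell_j$ of its reactions suffice to produce $H$.

The corresponding original reactions can be fired from $\mathbf c$, because each consumes at most three molecules and each erased species starts with at least $3\ell_j$. As our run is shortest, $\mathbf c$ lies within $\ell_j\le\ell_d/3$ steps of its end. So at most $\ell_d/3$ of the configurations are not thin, and the run has length at most $2\ell_d/3$. ∎

**Lemma 8.** *If a CRN of size $n$ haltingly computes $x$, then $\widetilde{\mathrm K}\mathrm s(x)=O(n)$.*

*Proof.* Discard all species other than $L,Y,H$ that occur in no reaction. Then there are $d\le6n+2$ species besides $H$, and the CRN has a description of $O(n\log n)$ bits.

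Call a configuration *small* if it has at most $1+3\ell_d$ molecules. A small configuration can be written in $2^{O(n)}$ bits. By (H1) and Lemma 7, some run of at most $\ell_d$ steps leads from $L$ to a configuration containing $H$. Every configuration on this run is small.

Savitch's recursion [12] decides whether one small configuration reaches another within $2^i$ steps through small configurations. It tries every small midpoint and makes two recursive calls with $i-1$. For $i=\lceil\log\ell_d\rceil$, the recursion has depth $2^{O(n)}$ and stores $O(1)$ configurations per level, so it uses space $2^{O(n)}$.

Given the description of the CRN, a fixed Turing machine applies this test to each small configuration containing $H$, until it finds one reachable from $L$. It then prints that configuration's count of $Y$, which is $x$ by (H2). Hence $\mathcal U(p)=x$ for a program $p$ of length $O(n\log n)$ that uses space $2^{O(n)}$.

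The logarithm of the space is $O(n)$. So is $|p|/\log|p|$: this is immediate if $|p|\le n$, and otherwise $\log|p|\ge\log n$. ∎

Theorem 6 and Lemma 8 together give the main theorem of [7].

**Theorem 9.** *For all $x\in\mathbb N$, $\mathrm K_{\mathrm{crn}}(x)=\Theta(\widetilde{\mathrm K}\mathrm s(x))$, with constants independent of $x$.*

## 6 Open Questions

Luchsinger, Doty, and Soloveichik ask whether dropping the halting signal can save reactions. Our proof does not settle this. The signal is needed only for the lower bound, where the presence of a single molecule certifies the output. Without it, one would need a short run to an output-stable configuration, which Lemma 7 does not provide. Leroux's lower bound for protocols with leaders [5] faces a related difficulty.

They also ask about networks without a leader. The invariant in Lemma 3 assumes exactly one mode molecule per layer, so a leaderless construction would first have to establish that condition or do without it.
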